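\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\title{PSD $f$-Mutual-Information Matrices: Arbitrary Generators and a Sharp Threshold in the Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which functions $f$ make the matrix of pairwise $f$-mutual informations positive semidefinite (PSD), and how many random variables does it take to tell? Robertson showed that a convex $f$ with a finite limit at $0$ works for every number of variables exactly when, up to a linear term, it is an entire series in $t-1$ with nonnegative coefficients. We strengthen this theorem in two ways. First, we classify all solutions $f:[0,\infty)\to\R$, assuming neither convexity nor any regularity. The measurable solutions are Robertson's series, and every other solution differs from one of them by a second-order derivation of $\R$ that satisfies a positivity condition. Second, we fix the number $n$ of variables. PSD for $n$ variables forces the $m$th Taylor coefficient at $1$ to be nonnegative if and only if $n\ge 2^m-1$. If the coefficients up to order $\lfloor\log_2(n+1)\rfloor$ are positive, any finite number of later coefficients can be prescribed arbitrarily. In particular, no finite number of variables detects the dimension-free condition, even among convex polynomials.
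\end{abstract}

\section{Introduction}

When is a table of pairwise dependences between $X_1,\dots,X_n$ a Gram matrix? We study this question for the $f$-mutual information of finite-alphabet random variables,
\[
I_f(X;Y)=\sum_{x,y}p_X(x)p_Y(y)\,f\!\left(\frac{p_{XY}(x,y)}{p_X(x)p_Y(y)}\right),
\]
where the sum runs over values of positive marginal probability. By a \emph{generator} we mean any function $f:[0,\infty)\to\R$ with $f(1)=0$. Put $M^{(f)}_{ij}=I_f(X_i;X_j)$. Let $\cC_n$ be the cone of generators for which $M^{(f)}\succeq0$ for every family of $n$ finite-alphabet variables, and let $\cC_\infty=\bigcap_n\cC_n$.

Jakobsen \cite{jakobsen} proved that Shannon's generator $t\log t$ lies in $\cC_3$ but not in $\cC_4$. Robertson \cite{robertson} determined the members of $\cC_\infty$ that are convex and continuous at $0$. They are the functions $c(t-1)+\sum_{m\ge2}a_m(t-1)^m$ with $a_m\ge0$. His necessity proof uses convexity to obtain a Lipschitz bound, and it amplifies each obstruction by taking arbitrarily many conditionally independent copies of the variables. It therefore leaves open what happens without regularity, and what happens for a given $n$.

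Both questions have classical counterparts for functions applied entrywise to PSD matrices. Rudin \cite{rudin} removed continuity from Schoenberg's dimension-free theorem \cite{schoenberg}. In dimension $n$, the Horn--Loewner theorem \cite{horn} forces the derivatives of orders $0,\dots,n-1$ to be nonnegative. Belton, Guillot, Khare and Putinar \cite{bgkp} and Khare and Tao \cite{kharetao} showed that later Taylor coefficients may be negative, and Bouthat and Guillot \cite{bg} recently characterized the entrywise preservers in each dimension. These results do not describe $\cC_n$, because an entry of $M^{(f)}$ averages $f$ over an alphabet of unbounded size, and only special ratios can occur.

The answers for mutual information differ from the entrywise ones in both respects. Non-measurable solutions exist, and we find all of them. The number of constrained coefficients grows like $\log_2 n$ rather than $n$, and we find it exactly.

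\section{Main Results}

A \emph{derivation} of $\R$ is an additive map $D:\R\to\R$ with $D(xy)=xD(y)+yD(x)$. For an additive map $\theta:\R\to\R$ with $\theta(1)=0$, write
\[
\Gamma(x,y)=\theta(xy)-x\theta(y)-y\theta(x).
\]
The map $\theta$ is a \emph{second-order derivation} if $\Gamma$ is a derivation in each variable. We call it \emph{positive} if also $\Gamma(x,x)\ge0$ for all $x$.

\begin{theorem}[All PSD-generating functions]\label{thm:all}
For an arbitrary generator $f$, the following are equivalent.
\begin{enumerate}
\item $f\in\cC_\infty$.
\item There are $c\in\R$, coefficients $a_m\ge0$ and a positive second-order derivation $\theta$ such that
\[
f(t)=c(t-1)+\sum_{m\ge2}a_m(t-1)^m+\theta(t)\qquad\text{for all }t\ge0 .
\]
\end{enumerate}
The representation is unique. If $f$ is Lebesgue measurable, or is bounded above or below on some open interval, then $\theta=0$.
\end{theorem}

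For convex $f$ this gives the theorem of \cite{robertson}, and continuity at $0$ is now a conclusion. The term $\theta$ cannot be omitted in general. Nonzero derivations $D$ exist by the axiom of choice \cite[Ch.~14]{kuczma}, and $\theta=D\circ D$ has $\Gamma(x,y)=2D(x)D(y)$. Derivations were used earlier by Dar\'oczy and Maksa \cite{dm} to construct irregular nonnegative solutions of the fundamental equation of information.

\begin{theorem}[Sharp threshold for $n$ variables]\label{thm:finite}
Let $n\ge1$ and $k=\lfloor\log_2(n+1)\rfloor$.
\begin{enumerate}
\item If $f\in\cC_n$, $2\le m\le k$, and $f(1+z)=\sum_{j=1}^m a_jz^j+o(z^m)$ as $z\to0$, then $a_m\ge0$.
\item Let $L>k$, let $a_2,\dots,a_k>0$, and let $a_{k+1},\dots,a_L$ be arbitrary real numbers. There is a polynomial $f\in\cC_n$ with
\[
f(1+z)=\sum_{m=2}^La_mz^m+O(z^{L+1}).
\]
If $a_2>0$, then $f$ can be chosen convex.
\end{enumerate}
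\end{theorem}

Three consequences follow. First, for $m\ge2$, all smooth members of $\cC_n$ satisfy $f^{(m)}(1)\ge0$ if and only if $n\ge2^m-1$. Second, for $L>k$ the closure of the set of their coefficient vectors $(a_2,\dots,a_L)$ is exactly
\[
[0,\infty)^{k-1}\times\R^{L-k}.
\]
Third, every $\cC_n$ contains a convex polynomial that is not in $\cC_\infty$. There is also a constraint for nonsmooth generators: if $m\ge2$ and $n\ge2^m$, every member of $\cC_n$ has nonnegative $m$th differences on $[1,\infty)$ (Lemma~\ref{lem:cube}).

\subsection{Proof overview}

Both necessity arguments use variables indexed by the vertices of a cube, with alternating weights. This is the usual way to extract differences from a positive definite function on a semilattice \cite{bcr}. We arrange the variables so that all unwanted cells cancel. For Theorem~\ref{thm:all}, the quadratic form becomes a single finite difference of $f$. Theorems of Ng and Bernstein then split $f$ into an entire function and an additive function, and tests with one and two variables identify the additive part.

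For Theorem~\ref{thm:finite}(2), we dominate the matrices of the middle powers of $t-1$ by those of lower and higher powers, uniformly in the alphabets. Domination of one entrywise power by others is the strategy of \cite{bgkp,kharetao}, but our estimate is proved differently. A polynomial multiplier removes every cell whose probability is not close to $1$. The remaining cells are controlled by interpolation on the Boolean cube, which is where the logarithm enters.

\section{Preliminaries}

We work on a finite probability space $(\Omega,P)$ whose points have positive probability. Norms and inner products are those of $L^2(P)$ and its tensor powers. We write $f_m(t)=(t-1)^m$, $M^{(m)}=M^{(f_m)}$, and $\Delta_hf(t)=f(t+h)-f(t)$. Note that $M^{(1)}=0$.

\begin{definition}[Cells and ratios]
The \emph{cells} of a variable are its nonempty level sets. For nonempty events $A,B$, put
\[
\phi_A=\frac{\one_A}{P(A)}-1,\qquad r(A,B)=\frac{P(A\cap B)}{P(A)P(B)}=1+\langle\phi_A,\phi_B\rangle .
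\]
\end{definition}

Given $u\in\R^n$, let the \emph{weight} $w(A)$ be the sum of the $u_i$ for which $A$ is a cell of $X_i$. Then
\begin{equation}\label{eq:weights}
u^\top M^{(f)}u=\sum_{A,B}w(A)w(B)P(A)P(B)\,f(r(A,B)).
\end{equation}
Cells of weight zero drop out of this sum, whatever $f$ is.

We use the following classical results.
\begin{itemize}
\item \emph{Additive functions} \cite[Ch.~9]{kuczma}. An additive function is $\Q$-linear. It is $\R$-linear if it is measurable, or bounded on one side, on an open interval.
\item \emph{Ng's theorem} \cite{ng,pales}. If $\Delta_{h_1}\Delta_{h_2}f\ge0$ on an open interval for all admissible $h_1,h_2>0$, then on that interval $f$ is the sum of a convex function and an additive function $\theta:\R\to\R$ with $\theta(1)=0$.
\item \emph{Bernstein's theorem} \cite[Ch.~IV]{widder}. If $\Delta_h^mg\ge0$ on $(t_0,\infty)$ for all $m\ge0$ and $h>0$, then $g$ is the restriction of an entire function, and all its derivatives are nonnegative on $(t_0,\infty)$.
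\end{itemize}
We also need the dual form of the Frankl--Pach bound on null designs \cite{fp}. A short proof is recalled in the appendix.

\begin{lemma}[Interpolation on the cube]\label{lem:interp}
If $V\subset\{0,1\}^m$ and $|V|<2^{k+1}$, every real function on $V$ is the restriction of a multilinear polynomial of degree at most $k$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:all}}

For additive $\theta$ with $\theta(1)=0$, the form $\Gamma$ is symmetric and $\Q$-bilinear, and
\[
\Gamma(x,yz)-y\Gamma(x,z)=\theta(xyz)-y\theta(xz)-x\theta(yz)+xy\theta(z).
\]
Hence $\theta$ is a second-order derivation if and only if, for all real $x,y,z$,
\begin{equation}\label{eq:second}
\theta(xyz)-y\theta(xz)-x\theta(yz)+xy\theta(z)=z\,\Gamma(x,y).
\end{equation}

\subsection{Sufficiency}

The matrix $M^{(m)}$ is the Gram matrix of the tensors $\sum_AP(A)\phi_A^{\otimes m}$, where $A$ runs over the cells of $X_i$. This is Robertson's replica embedding \cite{robertson}. A series $\sum a_m(t-1)^m$ that converges for all $t\ge0$ can be summed entrywise, so it lies in $\cC_\infty$ when all $a_m\ge0$. It remains to treat $\theta$.

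\begin{lemma}[Information generated by a second-order derivation]\label{lem:theta}
If $\theta$ is a second-order derivation, then
\begin{equation}\label{eq:theta}
I_\theta(X;Y)=\E\,\frac{\Gamma\bigl(p_X(X),p_Y(Y)\bigr)}{p_X(X)\,p_Y(Y)} .
\end{equation}
If $\theta$ is positive, then $\theta\in\cC_\infty$.
\end{lemma}

\begin{proof}
A derivation satisfies $D(1/p)=-D(p)/p^2$, so $\Gamma(1/p,1/q)=\Gamma(p,q)/(pq)^2$. Taking $x=1/p$ and $y=1/q$ in \eqref{eq:second} gives
\[
pq\,\theta\Bigl(\frac z{pq}\Bigr)=p\,\theta\Bigl(\frac zp\Bigr)+q\,\theta\Bigl(\frac zq\Bigr)-\theta(z)+z\,\frac{\Gamma(p,q)}{pq}.
\]
Let $z$ be an entry of the joint table, let $p,q$ be its row and column sums, and sum over the table. By additivity and $\theta(1)=0$, the first term on the right sums to zero along each row, the second along each column, and the third over the whole table. This proves \eqref{eq:theta}.

If $\theta$ is positive, any matrix $[\Gamma(x_i,x_j)]$ is nonnegative on rational vectors, by $\Q$-bilinearity. By density it is PSD. Thus \eqref{eq:theta} expresses $M^{(\theta)}$ as an average of PSD matrices.
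\end{proof}

\subsection{Necessity}

\begin{lemma}[Cube test]\label{lem:cube}
Let $m\ge2$ and $f\in\cC_{2^m}$. Let $t\ge0$, $h_1,\dots,h_m>0$ and $\tau=t+\sum_jh_j$. If $t\ge1$ or $\tau\ge2$, then
\[
\Delta_{h_1}\cdots\Delta_{h_m}f(t)\ge0 .
\]
\end{lemma}

\begin{proof}
Choose disjoint events $B_0$ and $B_j^0,B_j^1$ for $1\le j\le m$, with
\[
P(B_0)=t/\tau^2,\qquad P(B_j^0)=P(B_j^1)=h_j/\tau^2 .
\]
Their total probability is $(2\tau-t)/\tau^2$. This is at most $1$ exactly when $(\tau-1)^2\ge1-t$, which holds under either hypothesis. Let $R$ be the rest of the space.

For $\sigma\in\{0,1\}^m$, let $X_\sigma$ have the cells
\[
A_\sigma=B_0\cup\bigcup_jB_j^{\sigma_j},\qquad B_1^{1-\sigma_1},\dots,B_m^{1-\sigma_m},\qquad R,
\]
omitting $R$ if it is empty. Take $u_\sigma=(-1)^{|\sigma|}$. Since $m\ge2$, the cells $R$, $B_j^0$ and $B_j^1$ all have weight zero. Moreover,
\[
P(A_\sigma)=\frac1\tau,\qquad r(A_\sigma,A_{\sigma'})=t+\sum_{j:\,\sigma_j=\sigma'_j}h_j .
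\]
Each set of agreeing coordinates arises from $2^m$ pairs $(\sigma,\sigma')$. So \eqref{eq:weights} gives
\[
u^\top M^{(f)}u=2^m\tau^{-2}\,\Delta_{h_1}\cdots\Delta_{h_m}f(t).\qedhere
\]
\end{proof}

Now assume $f\in\cC_\infty$.

\textbf{Step 1: an entire function on $(1,\infty)$.}
By Lemma~\ref{lem:cube} with $m=2$ and Ng's theorem, there is an additive $\theta$ with $\theta(1)=0$ such that $g=f-\theta$ is convex on $(1,\infty)$. We define $g$ by this formula on all of $[0,\infty)$. Second differences of $\theta$ vanish, so $g$ satisfies every inequality of Lemma~\ref{lem:cube}.

Fix $t_0>1$ and subtract from $g$ a supporting line at $t_0$. The result is nonnegative and nondecreasing on $(t_0,\infty)$, and its higher differences are nonnegative there. Apply Bernstein's theorem and let $t_0$ decrease to $1$. By the identity theorem, there is one entire function $G$ with $g=G$ on $(1,\infty)$, and $G^{(m)}(1)\ge0$ for all $m\ge2$.

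\textbf{Step 2: extension to $[0,1]$.}
Let $m\ge1$, $0<h\le1/m$ and $t\in[0,2]$. Lemma~\ref{lem:cube} gives $\Delta_2\Delta_h^mg(t)\ge0$ and $\Delta_2^2\Delta_h^mg(t)\ge0$. Since $g=G$ on $[2,\infty)$, these inequalities read
\[
2\Delta_h^mG(t+2)-\Delta_h^mG(t+4)\ \le\ \Delta_h^mg(t)\ \le\ \Delta_h^mG(t+2).
\]
Cauchy's estimates for $G$ now give a constant $C$, independent of $m,h,t$, with
\[
|\Delta_h^mg(t)|\le3h^m\max_{[2,7]}|G^{(m)}|\le C\,m!\,h^m .
\]
The case $m=1$ shows that $g$ is Lipschitz on the closed interval $[0,2]$. Letting $h\to0$ shows that its $m$th distributional derivative on $(0,2)$ is bounded by $C\,m!$. Hence $g$ is real analytic on $(0,2)$. It follows that $g=G$ on $(0,2)$, and at $0$ by continuity. Therefore
\[
f=G+\theta\quad\text{on }[0,\infty),\qquad G(1)=0 .
\]

\textbf{Step 3: $\theta$ is a second-order derivation.}
Fix $x,y>0$ and a small rational $\varepsilon>0$. Let $X$ take three values, the first two with probabilities $\varepsilon/x$ and $\varepsilon$. Let $Y$ do the same with $\varepsilon/y$ and $\varepsilon$. Starting from the product table, add $z$ to the entries $(1,1),(2,2)$ and subtract $z$ from the entries $(1,2),(2,1)$. For small $|z|$ this is a joint law with the same marginals. By $\Q$-linearity and $\theta(1)=0$,
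\[
I_\theta(X;Y)=\Lambda(z):=\frac{\theta(xyz)}{xy}-\frac{\theta(xz)}x-\frac{\theta(yz)}y+\theta(z).
\]
Since $f\in\cC_2$, we have $I_f(X;Y)^2\le I_f(X;X)I_f(Y;Y)$, and the right side does not depend on $z$. Also $I_G(X;Y)$ is bounded near $z=0$. Thus the additive function $\Lambda$ is bounded near $0$, and so
\[
\Lambda(z)=z\Lambda(1)=z\,\Gamma(x,y)/(xy)\qquad(z\in\R).
\]
This is \eqref{eq:second} for $x,y>0$. Both sides of \eqref{eq:second} are odd in $x$ and in $y$, so it holds in general.

\textbf{Step 4: $\theta$ is positive.}
Suppose $\Gamma(x,x)<0$. For each integer $N\ge1$, choose $s_N\in\Q$ with $p_N=Nx-s_N\in[1/3,2/3]$, and let $X_N$ be Bernoulli with parameter $p_N$. The form $\Gamma$ vanishes when either argument is rational, so \eqref{eq:theta} gives
\[
I_\theta(X_N;X_N)=\frac{N^2\,\Gamma(x,x)}{p_N(1-p_N)}\longrightarrow-\infty .
\]
Meanwhile $I_G(X_N;X_N)$ stays bounded. This contradicts $f\in\cC_1$, and the representation follows.

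If $f$ is measurable, or bounded on one side on an open interval, then $\theta=f-G$ has the same property on some interval. So $\theta$ is linear, and $\theta(1)=0$ forces $\theta=0$. The same argument applies to the difference of the additive parts of two representations, which proves uniqueness. \qed

\section{Proof of Theorem~\ref{thm:finite}}

\subsection{Necessity of the first coefficients}

Let $2\le m\le k$, so that $n\ge2^m-1$. Take disjoint events $B_1,\dots,B_m$, each of small probability $b$. For $S\subseteq\{1,\dots,m\}$, let $X_S$ have the cells $B_j$ for $j\in S$, together with their common complement $A_S$. The variable $X_\emptyset$ is constant and contributes a zero row and column. Hence the matrix of all $2^m$ variables is PSD.

Put $p_S=P(A_S)=1-b|S|$ and $u_S=(-1)^{|S|}p_S^{\,m-2}$. We use the fact that an alternating sum over a $d$-dimensional cube annihilates every polynomial of degree less than $d$. The weight of $B_j$ is such a sum over the sets $S\ni j$, with $d=m-1$ and degree at most $m-2$. So it is zero, and \eqref{eq:weights} becomes
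\begin{equation}\label{eq:near}
u^\top M^{(f)}u=\sum_{S,T}(-1)^{|S|+|T|}(p_Sp_T)^{m-1}f(r_{ST}),\qquad r_{ST}=\frac{1-b|S\cup T|}{p_Sp_T}.
\end{equation}
For $0\le j<m$ and fixed $T$,
\[
(p_Sp_T)^{m-1}r_{ST}^{\,j}=(p_Sp_T)^{m-1-j}(1-b|S\cup T|)^j
\]
has degree at most $m-1$ in the indicator vector of $S$. Therefore the sum in \eqref{eq:near} vanishes on every polynomial of degree less than $m$. Since $r_{ST}=1+b|S\cap T|+O(b^2)$, we obtain
\[
u^\top M^{(f)}u=a_mb^m\sum_{S,T}(-1)^{|S|+|T|}|S\cap T|^m+o(b^m).
\]
Expand $|S\cap T|^m$ as a sum over $m$-tuples of indices. A tuple contributes $1$ to the double sum if it contains every index, and $0$ otherwise. The double sum is thus $m!$, and letting $b\to0$ gives $a_m\ge0$.

\subsection{Freedom of the later coefficients}

\begin{proposition}[Uniform domination]\label{prop:dom}
Let $k=\lfloor\log_2(n+1)\rfloor$, $L>k$, $J=(n+1)L+1$ and $\varepsilon>0$. There is $K=K(n,L,\varepsilon)\ge0$ such that every family of $n$ finite-alphabet variables satisfies
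\[
\sum_{m=k+1}^LM^{(m)}\ \preceq\ \varepsilon\sum_{j=2}^LM^{(j)}+K\sum_{j=L+1}^JM^{(j)} .
\]
\end{proposition}

\begin{proof}
We first prove an inequality for $n$ arbitrary nonempty events $A_1,\dots,A_n$. Write $\phi_i=\phi_{A_i}$ and
\[
N_j(u)=\Bigl\|\sum_iu_i\phi_i^{\otimes j}\Bigr\|\qquad(j\ge1).
\]
Cauchy--Schwarz in the last tensor factor gives, for every $h\in L^2(P)$,
\begin{equation}\label{eq:contract}
N_j\bigl((u_i\langle\phi_i,h\rangle)_i\bigr)\le\|h\|\,N_{j+1}(u).
\end{equation}
This holds for any vectors in place of the $\phi_i$. Below, $C$ denotes constants that depend only on $n$ and $L$. Fix $0<\delta\le(2n)^{-1/2}$.

\textbf{Step 1: events of probability close to $1$.}
Suppose that $\|\phi_i\|\le\delta$ whenever $u_i\ne0$. We claim that
\begin{equation}\label{eq:small}
\sum_{m=k+1}^LN_m(u)\le C\delta\sum_{j=1}^LN_j(u).
\end{equation}
Discard the indices with $u_i=0$. Put $B_i=\Omega\setminus A_i$ and $y_i=\|\phi_i\|^2=P(B_i)/P(A_i)$. The union $B=\bigcup_iB_i$ has probability $\beta\le n\delta^2\le1/2$. Define
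\[
\psi_i=y_i-\phi_i=(1+y_i)\one_{B_i},\qquad \widetilde N_j(u)=\Bigl\|\sum_iu_i\psi_i^{\otimes j}\Bigr\|.
\]
We have
\[
\psi_i=\Bigl\langle\phi_i,\frac{\one_{\Omega\setminus B}}{1-\beta}\Bigr\rangle-\phi_i,\qquad \phi_i=\langle\psi_i,1\rangle-\psi_i .
\]
These are linear maps that do not depend on $i$, of norms at most $3$ and $1$. Hence $N_j\le\widetilde N_j\le3^jN_j$.

Fix $k<m\le L$ and a point $s=(s_1,\dots,s_m)\in B^m$. Consider the vectors $(\one_{B_i}(s_l))_{l\le m}$ together with the zero vector. They form a subset of $\{0,1\}^m$ of size at most $n+1<2^{k+1}$. On this subset, Lemma~\ref{lem:interp} writes the product of all $m$ coordinates as a multilinear polynomial of degree at most $k$. Its constant term is zero, because the subset contains the zero vector. Its coefficients $\lambda_I(s)$ can be chosen bounded by $C$, because there are only finitely many subsets of the cube. Consequently,
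\[
\sum_iu_i\prod_{l=1}^m\psi_i(s_l)=\sum_{1\le|I|\le k}\lambda_I(s)\sum_iu_i(1+y_i)^{m-|I|}\prod_{l\in I}\psi_i(s_l).
\]
The left side vanishes outside $B^m$. Take $L^2$ norms over $B^m$. Each coordinate outside $I$ contributes a factor $\sqrt\beta$, and there is at least one such coordinate. This gives
\[
\widetilde N_m(u)\le C\sqrt\beta\,\sum_{l=1}^k\widetilde N_l\bigl((u_i(1+y_i)^{m-l})_i\bigr).
\]
Now $y_i=\langle\psi_i,1\rangle$. Expanding $(1+y_i)^{m-l}$ and applying \eqref{eq:contract} to the $\psi_i$ yields $\widetilde N_m(u)\le C\sqrt\beta\sum_{j=1}^m\widetilde N_j(u)$. This proves \eqref{eq:small}.

\textbf{Step 2: removing the other events.}
Let $u$ be arbitrary. For each $l$ with $\|\phi_l\|>\delta$, put $h_l=\phi_l/\|\phi_l\|^2$, so that $\|h_l\|<1/\delta$. Define
\[
u_i'=u_i\prod_{l:\,\|\phi_l\|>\delta}\bigl(1-\langle\phi_i,h_l\rangle^L\bigr).
\]
If $\|\phi_i\|>\delta$, the factor with $l=i$ vanishes. So \eqref{eq:small} applies to $u'$.

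The vector $u-u'$ is a signed sum of fewer than $2^n$ vectors. Each is obtained from $u$ by multiplying $u_i$ by between $L$ and $nL$ factors $\langle\phi_i,h_l\rangle$. By \eqref{eq:contract},
\[
N_j(u-u')\le2^n\delta^{-nL}\sum_{d=L+1}^{J-1}N_d(u)\qquad(1\le j\le L).
\]
Combine this with \eqref{eq:small} for $u'$ and the triangle inequality, and then square. Choosing $\delta$ small in terms of $n,L,\varepsilon$ gives
\begin{equation}\label{eq:events}
\sum_{m=k+1}^LN_m(u)^2\le\frac\varepsilon2\sum_{j=1}^LN_j(u)^2+K_1\sum_{j=L+1}^{J-1}N_j(u)^2,
\end{equation}
where $K_1$ depends only on $n,L,\varepsilon$.

\textbf{Step 3: from events to variables.}
Draw $\omega\in\Omega$ according to $P$, and let $A_i$ be the cell of $X_i$ that contains $\omega$. A given pair of cells $A,B$ of $X_i,X_l$ is selected with probability $P(A)P(B)r(A,B)$. Put $Q_j=u^\top M^{(j)}u$, so that $Q_j\ge0$ and $Q_1=0$. Since $r(r-1)^j=(r-1)^j+(r-1)^{j+1}$,
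\[
\E\,N_j(u)^2=\sum_{i,l}u_iu_l\,\E\bigl(r(A_i,A_l)-1\bigr)^j=Q_j+Q_{j+1}.
\]
Averaging \eqref{eq:events} therefore gives
\[
\sum_{m=k+1}^LQ_m\le\varepsilon\sum_{j=2}^LQ_j+(2K_1+\varepsilon)\sum_{j=L+1}^JQ_j .\qedhere
\]
\end{proof}

To prove Theorem~\ref{thm:finite}(2), put $a=\min\{1,a_2,\dots,a_k\}$ and $b=a+\max_{k<m\le L}|a_m|$. Apply Proposition~\ref{prop:dom} with $\varepsilon=a/b$, and set
\[
f=\sum_{m=2}^La_mf_m+bK\sum_{j=L+1}^Jf_j .
\]
Each $M^{(j)}$ is PSD, and $a_m\ge a-b$ for $k<m\le L$. Hence
\[
M^{(f)}\succeq a\sum_{j=2}^LM^{(j)}-b\sum_{m=k+1}^LM^{(m)}+bK\sum_{j=L+1}^JM^{(j)}\succeq0 .
\]
If $a_2>0$, then $f''>0$ on a neighborhood of $1$, and $f''(t)/(t-1)^{2J-2}$ is bounded outside that neighborhood. Adding a large multiple of $f_{2J}$ makes $f$ convex. It keeps $f$ in $\cC_n$ and does not change the prescribed coefficients. \qed

\section{Practical Implications}

\subsection{Examples for Common $f$-divergences}

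\textbf{Shannon information.}
The generator $t\log t$ has $a_2=1/2$ and $a_3=-1/6$. By Theorem~\ref{thm:finite}(1), this cubic coefficient excludes every generator that has it from $\cC_7$. By Theorem~\ref{thm:finite}(2), for every $L$ some convex polynomial in $\cC_6$ agrees with $t\log t$ to order $L$ at $1$. So Jakobsen's failure at four variables cannot be deduced from any finite part of the Taylor expansion at $1$.

\textbf{Total variation, Jensen--Shannon and Hellinger.}
Let $f$ be convex, continuous at $0$ and not affine. The data-processing inequality gives $0\le I_f(X;Y)\le\min\{I_f(X;X),I_f(Y;Y)\}$, so $f\in\cC_2$. If $f(t)/t$ has a finite limit at infinity, as it does for these three divergences, then $f\notin\cC_3$. The calculation is in the appendix.

\textbf{Power divergences.}
Let $f(t)=t^\alpha-1$ with $\alpha>1$ not an integer. Its first negative Taylor coefficient has order $\lceil\alpha\rceil+1$. Hence $f\notin\cC_n$ for $n\ge2^{\lceil\alpha\rceil+1}-1$. On the other hand, the theorem of FitzGerald and Horn \cite{fh} gives $f\in\cC_n$ for $n\le\alpha$; see the appendix.

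\textbf{Irregular generators.}
Let $D$ be a nonzero derivation. By \eqref{eq:theta}, $I_D$ vanishes identically, so linear terms are not the only invisible generators. For $f=D\circ D$, the matrix $M^{(f)}$ is twice the covariance matrix of the variables $D(p_{X_i}(X_i))/p_{X_i}(X_i)$. It vanishes whenever all marginals are rational, but it does not vanish identically. No continuous generator produces this kernel.

\textbf{Outlook and scope.}
Theorem~\ref{thm:all} describes $\cC_\infty$ completely. For fixed $n$, Theorem~\ref{thm:finite} determines the possible Taylor coefficients up to closure. It does not settle the boundary cases in which one of $a_2,\dots,a_k$ is zero, and it is not a global description of $\cC_n$. We have not obtained such a description even for power divergences, where the bounds above place the critical exponent between $\log_2n-O(1)$ and $n$.

\section{Conclusion}

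Positivity of all $f$-mutual-information matrices determines $f$ without any regularity assumption: it is a nonnegative series in $t-1$, plus a linear term, plus a positive second-order derivation. For a fixed number of variables, the sign condition on the $m$th coefficient takes effect at exactly $2^m-1$ variables.

\appendix[Supporting Calculations]

\subsection{Proof of Lemma~\ref{lem:interp}}

By duality, it suffices to prove the following claim: a nonzero function $\nu$ on $\{0,1\}^m$ that is orthogonal to all polynomials of degree at most $k$ has at least $2^{k+1}$ points in its support. The values of $\nu$ sum to zero, so its support has at least two points. This settles $k=0$. For $k\ge1$, choose a coordinate $v_l$ on which two support points differ. The functions $v_l\nu$ and $(1-v_l)\nu$ are nonzero, have disjoint supports, and are orthogonal to all polynomials of degree at most $k-1$. By induction, each has at least $2^k$ support points.

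\subsection{Generators with finite slope at infinity}

Let $X,Y$ be independent and uniform on $N$ letters, and let $Z=(X,Y)$. Put $d_N=f(N)/N+(1-1/N)f(0)$. Then
\[
M^{(f)}(X,Y,Z)=\begin{bmatrix}d_N&0&d_N\\0&d_N&d_N\\d_N&d_N&d_{N^2}\end{bmatrix}.
\]
The vector $(1,1,-1)$ gives the value $d_{N^2}-2d_N$. As $N\to\infty$, $d_N$ tends to $d=f(0)+\lim_{t\to\infty}f(t)/t$. This limit is positive when $f$ is convex, continuous at $0$ and not affine. The value therefore tends to $-d<0$.

\subsection{Power divergences}

The FitzGerald--Horn theorem \cite{fh} states that the entrywise power $\gamma>0$ of an $N\times N$ PSD matrix with nonnegative entries is PSD whenever $\gamma\ge N-2$. Let $A_1,\dots,A_n$ be the random cells from Step~3 of Proposition~\ref{prop:dom}, and put $A_0=\Omega$. The matrix $[r(A_i,A_j)]_{i,j=0}^n$ is the Gram matrix of the nonnegative functions $\one_{A_i}/P(A_i)$, and its zeroth row consists of ones. If $\alpha>1$ and $\alpha\ge n$, its entrywise power $\alpha-1$ is PSD. Taking the Schur complement of the zeroth diagonal entry gives
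\[
\bigl[r(A_i,A_j)^{\alpha-1}-1\bigr]_{i,j=1}^n\succeq0 .
\]
The expectation of this matrix is $M^{(f)}$ for $f(t)=t^\alpha-1$.

\end{document}
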